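\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\bg{\mathbf g}
\def\bi{\mathbf i}
\def\bj{\mathbf j}
\def\bu{\mathbf u}
\def\bx{\mathbf x}
\def\lexc{\le_{\rm exc}}

\begin{document}
\title[Greatest common divisors via an auxiliary polynomial]{Greatest common divisors of analytic functions via an auxiliary polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic gcd inequality of Levin and Wang for meromorphic functions, and of their gcd inequalities for holomorphic curves in algebraic tori. The proof constructs one auxiliary polynomial by linear algebra over a differential field. From Nevanlinna theory it takes only the first main theorem and the lemma on the logarithmic derivative. It applies equally to moving targets, and it removes the restriction to entire functions from the asymptotic bound for the gcd characteristic function.
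\end{abstract}
\thanks{2020 {\it Mathematics Subject Classification}: Primary 32H30; Secondary 30D35, 11J97}

\maketitle

\section{Introduction}

This paper concerns the common zeros of two coprime polynomials evaluated at a tuple of meromorphic functions. The model for the estimates we consider is the following theorem, which for abelian varieties is due to Yamanoi \cite{Yam}.

\begin{theorem}[Noguchi, Winkelmann, Yamanoi {\cite[Th.~5.1]{NWY2}}]\label{tNWY}
If a holomorphic curve $f$ in a semi-abelian variety has Zariski-dense image, and $Y$ is a closed subscheme of codimension at least $2$, then $N_f(Y,r)\lexc\epsilon T_f(r)$ for every $\epsilon>0$.
\end{theorem}

The symbol $\lexc$ allows a set of radii of finite Lebesgue measure to be discarded; the remaining notation is recalled in Section \ref{sBack}. We call nonzero meromorphic functions $g_1,\dots,g_n$ on $\CC$ {\it independent modulo constants} if $\bg^{\bi}=g_1^{i_1}\cdots g_n^{i_n}$ is nonconstant for every nonzero $\bi\in\ZZ^n$.

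Our purpose is to give simpler proofs of three theorems of Levin and Wang \cite{LW}. The first two refine Theorem \ref{tNWY} for the torus.

\begin{theorem}[{\cite[Th.~1.2]{LW}}]\label{tTorus}
Suppose that $\bg:\CC\to(\CC^*)^n$ is holomorphic with Zariski-dense image, that $Y\subset(\CC^*)^n$ is a closed subscheme of codimension at least $2$, and that $\epsilon>0$.
\begin{enumerate}
\item We have $N_{\bg}(Y,r)\lexc\epsilon T_{\bg}(r)$.
\item If the closure $\overline Y$ of $Y$ in a nonsingular projective toric compactification $X$ avoids every point at which $n$ distinct boundary components meet, then $T_{\overline Y,\bg}(r)\lexc\epsilon T_{\bg}(r)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Th.~1.3]{LW}}]\label{tUnit}
Suppose that $F,G\in\CC[x_1,\dots,x_n]$ are nonconstant and coprime, that $g_1,\dots,g_n$ are zero-free entire functions independent modulo constants, and that $\epsilon>0$.
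\begin{enumerate}
\item We have $N_{\gcd}(F(\bg),G(\bg),r)\lexc\epsilon\max_i T_{g_i}(r)$.
\item If $F$ or $G$ has a nonzero constant term, then the same bound holds for $T_{\gcd}(F(\bg),G(\bg),r)$.
\end{enumerate}
\end{theorem}

The third, the main result of \cite{LW}, allows the functions to have zeros and poles. Write $\bg^k=(g_1^k,\dots,g_n^k)$.

\begin{theorem}[cf.~{\cite[Th.~1.5]{LW}}]\label{tMain}
Suppose that $F,G\in\CC[x_1,\dots,x_n]$ are nonconstant and coprime, and that $F$ or $G$ has a nonzero constant term. Let $g_1,\dots,g_n$ be meromorphic functions independent modulo constants, and let $\epsilon>0$. Then every sufficiently large integer $k$ satisfies
\begin{enumerate}
\item $N_{\gcd}(F(\bg^k),G(\bg^k),r)\lexc\epsilon\max_iT_{g_i^k}(r)$;
\item $T_{\gcd}(F(\bg^k),G(\bg^k),r)\lexc\epsilon\max_iT_{g_i^k}(r)$.
\end{enumerate}
\end{theorem}

In \cite{LW}, part (b) is proved only for entire functions. Part (a) yields the inequality conjectured by Pasten and Wang \cite{PW}, towards which Guo and Wang \cite{GW} had obtained a partial result.

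\begin{corollary}[{\cite[Cor.~1.6]{LW}}]\label{cPW}
For multiplicatively independent meromorphic functions $f,g$, every $\epsilon>0$, and all sufficiently large $k$,
$$N_{\gcd}(f^k-1,g^k-1,r)\lexc\epsilon\max\{T_{f^k}(r),T_{g^k}(r)\}.$$
\end{corollary}

These statements have arithmetic counterparts, beginning with the work of Bugeaud, Corvaja, and Zannier \cite{BCZ} and extended to $n$ variables by Levin \cite{Levin}. The proof in \cite{LW} follows the arithmetic one. It applies the general form of Cartan's second main theorem to linear forms built from a monomial basis that varies with the point. It then estimates the Wronskian term with a second family of bases, defined by weighted monomial orderings. It also needs Cartan's truncated theorem and the lemmas of Borel and Green. Later variants, such as those in \cite{GSW} and \cite{RW}, build on the same method.

None of these tools is used below. Differentiating $Q(\bg^k)$ amounts to applying to the polynomial $Q$ a derivation $D$ that does not raise degrees. The polynomials of degree at most $m$ form a space of dimension about $m^n/n!$, in which membership in the ideal $(F,G)$ imposes $O(m^{n-2})$ conditions. Hence some $P\ne0$ of degree at most $m$ satisfies
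$$P,\ DP,\ \dots,\ D^{t-1}P\in(F,G),$$
with $t/m$ as large as we wish. Apart from negligible exceptions, $P(\bg^k)$ vanishes to order $t$ at every common zero, so the first main theorem shows that there are few common zeros. A second identity writes $1$ as a linear combination of $G,DG,D^2G,\dots$, and this controls both the multiplicities and the proximity function. Treating $k$ as an indeterminate lets one set of identities serve for all large $k$.

The ingredients have well-known sources. The count of conditions is the one in \cite{Levin} and \cite{LW}. Counting points through a polynomial that vanishes on them to high order is Stepanov's method \cite{Step}, which Heath-Brown and Konyagin \cite{HBK} applied to equations in high powers over finite fields. The closest analytic precedents are the proofs of Theorem \ref{tNWY} in \cite{Yam} and \cite{NWY2}, which obtain high-order vanishing from a dimension count on jet spaces. Our removal of a slowly growing factor of the torus also has a counterpart in \cite[\S5]{NWY2}. The second identity comes from the classical elimination behind Borel's lemma and the Kolchin--Ostrowski theorem \cite{Kol}, and it is used as in the jet projection method of \cite{NWY1}. Our contribution is to carry out the count over a differential field containing the exponent as an indeterminate. This avoids jet spaces and makes zeros and poles of the $g_i$ harmless.

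Section \ref{sBack} collects standard facts. Section \ref{sKey} establishes the two identities and their analytic consequence, and Section \ref{sMain} deduces the theorems above. Section \ref{sMoving} records what the same proofs give for nonconstant coefficients.

\section{Background material}\label{sBack}

\subsection{Nevanlinna theory over $\CC$}
A reference for this subsection is \cite[Chapters 1--3]{Hay}. Throughout, $r\ge1$, and $O(1)$ denotes a bounded function of $r$. For a meromorphic function $f$, let $v_z(f)$ be its order at $z$, and put $v_z^{\pm}(f)=\max\{0,\pm v_z(f)\}$. The counting function of a family of multiplicities $\nu(z)\ge0$ is
$$\nu(0)\log r+\sum_{0<|z|\le r}\nu(z)\log\frac r{|z|}.$$
The multiplicities $v_z^+(f)$ and $v_z^-(f)$ give $N_f(0,r)$ and $N_f(\infty,r)$. A superscript $(1)$ means that $\nu$ is replaced by $\min\{1,\nu\}$. Set
$$m_f(\infty,r)=\int_0^{2\pi}\log^+|f(re^{i\theta})|\frac{d\theta}{2\pi},\qquad T_f(r)=m_f(\infty,r)+N_f(\infty,r),$$
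and $m_f(0,r)=m_{1/f}(\infty,r)$.

We have $T_{f+h}\le T_f+T_h+\log2$, $T_{fh}\le T_f+T_h$, and $T_{f^k}=kT_f$ for $k\ge1$. Also $T_f(r)\to\infty$ if $f$ is nonconstant. If $P$ is a polynomial of degree at most $m$ with meromorphic coefficients $a_{\bi}$, then estimating $\log^+|P(\bu)|$ and $v_z^-(P(\bu))$ pointwise gives
\begin{equation}\label{ePoly}
T_{P(u_1,\dots,u_n)}(r)\le m\sum_{i=1}^nT_{u_i}(r)+\sum_{\bi}T_{a_{\bi}}(r)+O(1).
\end{equation}

We use two theorems of Nevanlinna, the first of which is a form of Jensen's formula.

\begin{theorem}\label{tNev}
Let $f$ be a nonzero meromorphic function.
\begin{enumerate}
\item {\rm(First main theorem)} $T_{1/f}(r)=T_f(r)+O(1)$.
\item {\rm(Lemma on the logarithmic derivative)} For every $j\ge1$,
$$m_{f^{(j)}/f}(\infty,r)\lexc o(T_f(r)).$$
\end{enumerate}
\end{theorem}

In particular,
\begin{equation}\label{eLog}
T_{f'/f}(r)\lexc N_f^{(1)}(0,r)+N_f^{(1)}(\infty,r)+o(T_f(r)),
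\end{equation}
and so $T_{f'}(r)\lexc4T_f(r)+O(1)$. Given meromorphic functions $g_1,\dots,g_n$, not all constant, put $T(r)=\sum_iT_{g_i}(r)$ and define the following sets of meromorphic functions:
\begin{align*}
K_{\bg}&=\{a: T_a(r)\lexc o(T(r))\},\\
L_{\bg}&=\{a: T_a(r)\lexc CT(r)\text{ for some constant }C\}.
\end{align*}
By the inequalities above, $\CC\subset K_{\bg}\subset L_{\bg}$ are fields closed under differentiation.

\subsection{Counting functions and proximity functions for closed subschemes}
If $f_0,\dots,f_n$ are entire without common zeros, then $T_{[f_0:\cdots:f_n]}(r)$ is the mean of $\log\max_i|f_i|$ over $|z|=r$. We write $T_{\bg}=T_{[1:g_1:\cdots:g_n]}$, so that $T(r)\le nT_{\bg}(r)+O(1)$.

Let $Y$ be a closed subscheme of a variety $X$, cut out on an affine open set $U$ by $\rho_1,\dots,\rho_c$, and let $\bg:\CC\to X$ be a holomorphic curve not contained in $Y$. The function $N_{\bg}(Y,r)$ counts each $z\in\bg^{-1}(U)$ with multiplicity $\min_iv_z(\rho_i\circ\bg)$. For projective $X$, a Weil function $\lambda_Y$ agrees with $-\log\max_i|\rho_i|$ up to a bounded function on each compact subset of each such $U$. The mean of $\lambda_Y\circ\bg$ over $|z|=r$ is $m_{\bg}(Y,r)$, and $T_{Y,\bg}(r)=m_{\bg}(Y,r)+N_{\bg}(Y,r)$.

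For meromorphic $f$ and $h$, not both zero, $N_{\gcd}(f,h,r)$ is the counting function of $\min\{v_z^+(f),v_z^+(h)\}$, and
$$T_{\gcd}(f,h,r)=T_{[1:f:h]}(r)-T_{[f:h]}(r).$$

\begin{lemma}\label{lGcd}
If $h\ne0$, then $T_{\gcd}(f,h,r)\le N_{\gcd}(f,h,r)+m_h(0,r)+O(1)$.
\end{lemma}

\begin{proof}
Choose entire functions $e,w$ such that $(e,ef,eh)$ and $(ef/w,eh/w)$ are tuples of entire functions without common zeros. Then $v_z(w)=\min\{v_z^+(f),v_z^+(h)\}$. Up to $O(1)$, the left side is the mean over $|z|=r$ of
$$\log|w|+\log\frac{\max\{1,|f|,|h|\}}{\max\{|f|,|h|\}}\le\log|w|+\log^+\frac1{|h|}.$$
By Jensen's formula, the mean of $\log|w|$ is $N_w(0,r)+O(1)$.
\end{proof}

\subsection{Polynomial rings}
For a field $K$, write $K[\bx]=K[x_1,\dots,x_n]$, and let $K[\bx^{\pm1}]$ be the ring of Laurent polynomials. Coprime elements of these rings remain coprime after localization and after extension of $K$. Let $V_m\subset K[\bx]$ be the space of polynomials of degree at most $m$. Its dimension is $H(m)=\binom{m+n}n$.

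\begin{lemma}\label{lDim}
If $I\subset K[\bx]$ is generated by two nonzero coprime polynomials $F,G$, then $\dim V_m/(V_m\cap I)=O(m^{n-2})$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Let $d=\deg F$, $e=\deg G$, and $m\ge d+e$. The subspaces $FV_{m-d}$ and $GV_{m-e}$ of $V_m\cap I$ meet in $FGV_{m-d-e}$. So the dimension in question is at most
$$H(m)-H(m-d)-H(m-e)+H(m-d-e).$$
This is a second difference of a polynomial of degree $n$. It therefore has degree at most $n-2$, and it vanishes if $n=1$.
\end{proof}

\section{Key Theorem}\label{sKey}

Let $K$ be a field with a derivation $a\mapsto a'$, and let $\lambda=(\lambda_1,\dots,\lambda_n)\in K^n$. Extend the derivation to $K[\bx^{\pm1}]$ by $Dx_i=\lambda_ix_i$, that is,
$$D(a\bx^{\bi})=\bigl(a'+(\bi\cdot\lambda)a\bigr)\bx^{\bi}.$$

\begin{theorem}\label{tKey}
Assume that
\begin{equation}\label{eHyp}
\bi\cdot\lambda\ne a'/a\qquad\text{for all }\bi\in\ZZ^n\setminus\{0\}\text{ and }a\in K^*.
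\end{equation}
\begin{enumerate}
\item If $Q\in K[\bx^{\pm1}]$ has exactly $\ell$ terms and $\bx^{\bi}$ occurs in $Q$, then there are $b_j\in K$ with
$$\bx^{\bi}=\sum_{j=0}^{\ell-1}b_jD^jQ.$$
\item If $F,G\in K[\bx]$ are nonzero and coprime and $q$ is a positive integer, then there are $m\ge1$, a nonzero $P\in V_m$, and $A_j,B_j\in K[\bx]$ with
$$D^jP=A_jF+B_jG\qquad(0\le j<qm).$$
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We use induction on $\ell$, the case $\ell=1$ being clear. The derivation multiplies each term $a_{\bj}\bx^{\bj}$ of $Q$ by $\mu_{\bj}=a_{\bj}'/a_{\bj}+\bj\cdot\lambda$, and by \eqref{eHyp} these multipliers are distinct. Choose a term with $\bj\ne\bi$. Then $Q_1=DQ-\mu_{\bj}Q$ has exactly $\ell-1$ terms, and $\bx^{\bi}$ occurs in it. Thus $\bx^{\bi}$ lies in the $K$-span of $Q_1,\dots,D^{\ell-2}Q_1$. By Leibniz's rule, this is contained in the span of $Q,\dots,D^{\ell-1}Q$.

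(b) Let $I=(F,G)$ and
$$W_t=\{P\in V_m: D^jP\in I\text{ for }0\le j<t\},\qquad W_0=V_m.$$
Note that $DV_m\subset V_m$. Although $D$ need not be $K$-linear, Leibniz's rule shows that $W_t$ is a $K$-subspace and that
$$D^t(aP)\equiv aD^tP\pmod I\qquad(a\in K,\ P\in W_t).$$
So $D^t$ induces a $K$-linear map $W_t\to V_m/(V_m\cap I)$, whose kernel is $W_{t+1}$. By Lemma \ref{lDim},
$$\dim W_{qm}\ge\binom{m+n}n-qm\cdot O(m^{n-2}),$$
which is positive for large $m$.
\end{proof}

The next lemma converts identities of this shape into estimates.

\begin{lemma}\label{lCount}
Let $h,b_0,\dots,b_{\ell-1}$ be meromorphic functions with $\sum_{j<\ell}b_jh^{(j)}=1$.
\begin{enumerate}
\item We have $m_h(0,r)\lexc\sum_jT_{b_j}(r)+o(T_h(r))+O(1)$.
\item Suppose also that $t\ge1$ and that $p\ne0$, $f$, $A_j$, $B_j$ are meromorphic functions with $p^{(j)}=A_jf+B_jh$ for $0\le j<t$. Then
\begin{align*}
N_{\gcd}(f,h,r)\le\frac\ell tT_p(r)&+\ell\sum_{j<t}\Bigl(N^{(1)}_{A_j}(\infty,r)+N^{(1)}_{B_j}(\infty,r)\Bigr)\\
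&+\sum_{j<\ell}N_{b_j}(\infty,r)+O(1).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Theorem \ref{tNev}(b) to $1/h=\sum_jb_jh^{(j)}/h$.

For (b), let $z$ be a common zero of $f$ and $h$. Some term $b_jh^{(j)}$ has order at most $0$ at $z$. Since $v_z(h^{(j)})\ge v_z(h)-j$, it follows that
$$v_z(h)\le\ell+\sum_jv_z^-(b_j).$$
Put $\chi(z)=1$ if $z$ is a pole of some $A_j$ or $B_j$, and $\chi(z)=0$ otherwise. In the second case $p,p',\dots,p^{(t-1)}$ all vanish at $z$, so $v_z(p)\ge t$. In both cases, therefore,
$$v_z(h)\le\frac\ell tv_z^+(p)+\ell\chi(z)+\sum_jv_z^-(b_j).$$
Pass to counting functions and use $N_p(0,r)\le T_p(r)+O(1)$.
\end{proof}

\section{Proof of the Main Theorems}\label{sMain}

We apply Theorem \ref{tKey} over $K_{\bg}$ for zero-free functions, and over a rational function field $L_{\bg}(\kappa)$ for Theorem \ref{tMain}. The two applications are independent of each other.

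\begin{lemma}\label{lUnit}
Let $u_1,\dots,u_s\in L_{\bg}$, $s\ge1$, be zero-free entire functions with $\bu^{\bi}\notin K_{\bg}$ for all nonzero $\bi\in\ZZ^s$. Let $F,G$ be nonzero Laurent polynomials in $s$ variables over $K_{\bg}$.
\begin{enumerate}
\item The functions $u_1,\dots,u_s$ are algebraically independent over $K_{\bg}$.
\item If $G$ has a nonzero constant term, then $m_{G(\bu)}(0,r)\lexc o(T(r))$.
\item If $F,G$ are coprime, then $N_{\gcd}(F(\bu),G(\bu),r)\lexc\epsilon T(r)$ for every $\epsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $K=K_{\bg}$ and $\lambda_i=u_i'/u_i$, which lies in $K$ by \eqref{eLog}. Then $(DQ)(\bu)=Q(\bu)'$ for every $Q$. Condition \eqref{eHyp} holds, because $\bi\cdot\lambda=a'/a$ would make $\bu^{\bi}$ a constant multiple of $a$. Theorem \ref{tKey}(a) now shows that $Q(\bu)\ne0$ whenever $Q\ne0$, which is (a). Taking $Q=G$ and $\bi=0$ there, we get (b) from Lemma \ref{lCount}(a).

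For (c), multiply $F$ and $G$ by monomials so that they become coprime polynomials. This does not affect the zeros of $F(\bu)$ and $G(\bu)$. Let $G$ have $\ell$ terms, and let $\bx^{\bi}$ occur in it. Theorem \ref{tKey}(a) gives $\sum_{j<\ell}b_j\bu^{-\bi}G(\bu)^{(j)}=1$ with $b_j\in K$. Given $q$, take $m,P,A_j,B_j$ from Theorem \ref{tKey}(b). The poles of $A_j(\bu)$, $B_j(\bu)$, and $b_j\bu^{-\bi}$ come only from the coefficients, which lie in $K$. Lemma \ref{lCount}(b), with $p=P(\bu)$ and $t=qm$, and \eqref{ePoly} yield
$$N_{\gcd}(F(\bu),G(\bu),r)\lexc\frac\ell q\sum_{i=1}^sT_{u_i}(r)+o(T(r)).$$
Since $u_i\in L_{\bg}$, it suffices to take $q$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tTorus} and Theorem \ref{tUnit}]
In both theorems the $g_i$ are zero-free and independent modulo constants. Consider the subgroup $\Lambda=\{\bi\in\ZZ^n:\bg^{\bi}\in K_{\bg}\}$. The quotient $\ZZ^n/\Lambda$ is torsion-free because $T_{f^k}=kT_f$, and it is nonzero because the $g_i$ cannot all lie in $K_{\bg}$. So $\ZZ^n$ has a basis $\bi_1,\dots,\bi_n$ such that $\bi_{s+1},\dots,\bi_n$ is a basis of $\Lambda$, with $s\ge1$. Put $y_j=\bx^{\bi_j}$ and $u_j=\bg^{\bi_j}$. Then Lemma \ref{lUnit} applies to $u_1,\dots,u_s$, while $u_{s+1},\dots,u_n\in K_{\bg}$.

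The $u_j$, or equivalently the $g_i$, are algebraically independent over $\CC$. Indeed, the last $n-s$ of the $u_j$ are so by induction on $n$, and the first $s$ are algebraically independent over $K_{\bg}$ by Lemma \ref{lUnit}(a). Hence substituting $u_j$ for $y_j$, $j>s$, embeds $\CC(y_{s+1},\dots,y_n)$ in $K_{\bg}$. The resulting injection
$$\CC[\bx^{\pm1}]=\CC[y_1^{\pm1},\dots,y_n^{\pm1}]\longrightarrow K_{\bg}[y_1^{\pm1},\dots,y_s^{\pm1}]$$
is a localization followed by an extension of the coefficient field, so it preserves coprimality. It also preserves the property of having a nonzero constant term. For nonzero $F,G\in\CC[\bx^{\pm1}]$ and any $\epsilon>0$, Lemma \ref{lUnit} therefore gives
\begin{align}
N_{\gcd}(F(\bg),G(\bg),r)&\lexc\epsilon T(r)&&\text{if $F,G$ are coprime},\label{eN}\\
m_{G(\bg)}(0,r)&\lexc o(T(r))&&\text{if $G$ has a nonzero constant term}.\label{eM}
\end{align}
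Together with Lemma \ref{lGcd}, these prove Theorem \ref{tUnit}.

The ideal of $Y$ in $\CC[\bx^{\pm1}]$ lies in no prime of height one. By prime avoidance it contains two nonzero coprime elements $F,G$. As $N_{\bg}(Y,r)\le N_{\gcd}(F(\bg),G(\bg),r)$, Theorem \ref{tTorus}(a) follows from \eqref{eN}.

For Theorem \ref{tTorus}(b), recall that $X$ is covered by finitely many charts $U_\nu\cong\CC^n$, whose coordinates are monomials with exponents forming a basis of $\ZZ^n$ \cite[Chapters 1--2]{Ful}. The origin of $U_\nu$ lies on $n$ boundary components, so it is not in $\overline Y$. Hence the ideal of $\overline Y\cap U_\nu$ contains a polynomial $G_\nu$ with a nonzero constant term, which we view in $\CC[\bx^{\pm1}]$. Since $X$ is compact, it is covered by compact sets $C_\nu\subset U_\nu$. On $C_\nu$ the function $\lambda_{\overline Y}$ is at most $\log^+(1/|G_\nu|)$ plus a constant. Thus \eqref{eM} gives
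$$m_{\bg}(\overline Y,r)\le\sum_\nu m_{G_\nu(\bg)}(0,r)+O(1)\lexc o(T(r)).$$
Since $N_{\bg}(\overline Y,r)=N_{\bg}(Y,r)$, part (a) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
By symmetry, assume that $G$ has a nonzero constant term. Let $\ell$ be its number of terms, and fix an integer $q\ge2n\ell/\epsilon$.

Let $\kappa$ be an indeterminate, and take
$$K=L_{\bg}(\kappa),\qquad\kappa'=0,\qquad\lambda_i=\kappa\,g_i'/g_i.$$
For $\bi\ne0$, the element $\bi\cdot\lambda=\kappa\,(\bg^{\bi})'/\bg^{\bi}$ has degree $1$ in $\kappa$, because $\bg^{\bi}$ is nonconstant. On the other hand, the derivation does not raise degrees in $L_{\bg}[\kappa]$, so the rational function $a'/a$ has degree at most $0$ for every $a\in K^*$. Thus \eqref{eHyp} holds. Theorem \ref{tKey} provides $m\ge1$, a nonzero $P\in V_m$, and identities
\begin{equation}\label{eIds}
D^jP=A_jF+B_jG\quad(0\le j<qm),\qquad\sum_{j<\ell}b_jD^jG=1,\qquad\sum_jc_jD^jP=\bx^{\bi},
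\end{equation}
where $A_j,B_j\in K[\bx]$, $b_j,c_j\in K$, and $\bx^{\bi}$ is a monomial of $P$. Let $S\subset K$ be the finite set consisting of the $b_j$, the $c_j$, and the coefficients of $P$, $A_j$, $B_j$. None of these data depends on $k$. Below, $C$ denotes various constants independent of $k$.

Let $k$ be so large that no element of $S$ has a pole at $\kappa=k$. On polynomials whose coefficients have no pole there, the substitution $\kappa=k$, $\bx=\bg^k$ defines a ring homomorphism $\sigma_k$ to the meromorphic functions. By the choice of $\lambda$, it satisfies $\sigma_k(DQ)=(\sigma_kQ)'$. Applying it to \eqref{eIds} gives the hypotheses of Lemma \ref{lCount} for
$$f=F(\bg^k),\qquad h=G(\bg^k),\qquad p=\sigma_kP,\qquad t=qm;$$
the third identity ensures that $p\ne0$.

It remains to bound the terms in that lemma. Write $a\in S$ as $\sum_\nu\alpha_\nu\kappa^\nu/\sum_\nu\beta_\nu\kappa^\nu$ with $\alpha_\nu,\beta_\nu\in L_{\bg}$. Then
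$$T_{\sigma_ka}(r)\le\sum_\nu\bigl(T_{\alpha_\nu}(r)+T_{\beta_\nu}(r)\bigr)+O(1)\lexc CT(r).$$
Here the term $O(1)$ depends on $k$, but it is smaller than $T(r)$ for large $r$. This bounds $T_{\sigma_kb_j}$, and by \eqref{ePoly} it gives $T_p(r)\lexc(mk+C)T(r)$. Every pole of $\sigma_kA_j$ or $\sigma_kB_j$ is a pole of some $g_i$ or of some $\sigma_ka$ with $a\in S$. Counted without multiplicity, these poles contribute $\lexc CT(r)$. Finally, $h\in L_{\bg}$, so for each fixed $k$ the term $o(T_h(r))$ is $\lexc T(r)$. Lemma \ref{lCount} therefore gives
$$N_{\gcd}(f,h,r)+m_h(0,r)\lexc\Bigl(\frac{\ell k}q+C\Bigr)T(r).$$
By Lemma \ref{lGcd}, the same bound holds for $T_{\gcd}(f,h,r)$ after increasing $C$. Once $k\ge2nC/\epsilon$, the right side is at most
$$\frac\epsilon nkT(r)\le\epsilon\max_iT_{g_i^k}(r).$$
This proves (a) and (b).
\end{proof}

\begin{remark}
As in the statement of \cite[Th.~1.5]{LW}, the threshold for $k$ is chosen after the functions $g_i$. We do not claim that the threshold produced here is uniform in these functions.
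\end{remark}

\begin{proof}[Proof of Corollary \ref{cPW}]
We argue as in \cite{LW}. If $f,g$ are independent modulo constants, apply Theorem \ref{tMain} to $x_1-1$ and $x_2-1$. Otherwise $f^ig^j=c\in\CC^*$ for some $(i,j)\ne(0,0)$, and $c$ is not a root of unity by multiplicative independence. A common zero of $f^k-1$ and $g^k-1$ would force $c^k=1$, so there is none.
\end{proof}

\section{GCD with Moving Targets}\label{sMoving}

Because Theorem \ref{tKey} holds over any differential field, nonconstant coefficients need no additional argument.

\begin{theorem}\label{tMovUnit}
Let $g_1,\dots,g_n$ be nonconstant zero-free entire functions with $\bg^{\bi}\notin K_{\bg}$ for all nonzero $\bi\in\ZZ^n$. Then both parts of Theorem \ref{tUnit} hold for nonconstant coprime $F,G\in K_{\bg}[\bx]$.
\end{theorem}

\begin{proof}
Combine Lemma \ref{lUnit}, for $\bu=\bg$, with Lemma \ref{lGcd}.
\end{proof}

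This corresponds to \cite[Th.~5.1]{LW}. Note that our definition of $K_{\bg}$, which enters both the hypothesis on $\bg$ and the choice of coefficients, allows the customary exceptional set of radii, whereas the definition printed in \cite{LW} does not mention one.

\begin{theorem}\label{tMovMain}
Let $g_1,\dots,g_n$ be meromorphic functions independent modulo constants. Then both parts of Theorem \ref{tMain} hold for nonconstant coprime $F,G\in L_{\bg}[\bx]$, provided that $F$ or $G$ has a nonzero constant term.
\end{theorem}

\begin{proof}
The only property of the coefficients of $F$ and $G$ used in the proof of Theorem \ref{tMain} is that they lie in $L_{\bg}$.
\end{proof}

Theorem \ref{tMovMain} contains \cite[Th.~5.2]{LW}. That result requires the coefficients to be small with respect to $\bg$ and no nontrivial monomial in the $g_i$ to be small; its part (b) also requires all the functions to be entire.

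\end{document}
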